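\documentclass[aps,floats]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Dyson Hierarchical Quantum Spin-Glass: \\ proof of the phase transition and power-law bounds at criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dyson hierarchical spin-glass with coupling variance $\overline{J^2(r)}\propto r^{-2\sigma}$ in a transverse field $h$ has been studied by an approximate block renormalization, which predicts a zero-temperature transition with power-law critical dynamics. We treat the Hamiltonian without approximation, for all $1/2<\sigma<1$, where the couplings are neither bounded nor absolutely summable. A multiscale analysis proves that the ground state is paramagnetic at large $h$: the spin-glass susceptibility is finite, the mean squared correlation is of order $h^{-2}r^{-2\sigma}$, and the gap of $N$ spins is at least $N^{-O(1/h^2)}$ up to logarithms. The ground state is ordered at small $h$, so that $0<h_c<\infty$. At every field, including $h_c$, the order parameter on scale $L$ and the autocorrelation at imaginary time $\tau$ approach the Edwards-Anderson parameter at least as fast as $L^{-\zeta}$ and $\tau^{-\zeta}$, up to logarithms, with $\zeta=(3-2\sigma)/4$. This excludes activated relaxation. Two of the four renormalization estimates of the exponent $\eta$ are shown to be incompatible with the exact correlations.
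\end{abstract}

\maketitle

\section{Introduction}

Spin-glass chains whose Gaussian couplings have the variance
\begin{equation}
\overline{J^2(r)}\propto r^{-2\sigma},\qquad 1/2<\sigma<1,
\label{range}
\end{equation}
serve as substitutes for short-ranged models of variable dimension \cite{kas}. For classical spins, the thermal transition has recently been proved, both on the ring and in the hierarchical geometry of Dyson \cite{dyson,fjp}; see \cite{franz,fpr} and the references therein.

A transverse field gives the quantum model \cite{dutta}
\begin{equation}
H=-h\sum_i\sigma_i^z-\sum_{i<j}J_{ij}\sigma_i^x\sigma_j^x .
\label{ham}
\end{equation}
Monthus \cite{monthus} studied its Dyson version by a block renormalization, iterated numerically up to 4096 spins. She found a zero-temperature transition with a finite dynamical exponent and estimated the critical exponents. A finite dynamical exponent is also predicted for long-ranged random ferromagnets \cite{juhasz}, whereas the short-ranged chain displays activated scaling \cite{fisher}. Each step of the scheme of \cite{monthus} discards two states out of four with no estimate of the error. It therefore establishes neither the transition nor its nature for Eq.~(\ref{ham}).

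The rigorous results closest to this problem are the following. Leschke, Manai, Ruder and Warzel \cite{lmrw} proved glass order in the quantum Sherrington-Kirkpatrick model at small field. Manai and Warzel \cite{mw} proved paramagnetism down to zero temperature whenever $h$ exceeds the width of the spectrum of the matrix $J$. Here that width diverges with the size, because of rare strong couplings. Rare regions have been controlled in short-ranged random ferromagnets by percolation methods \cite{ckp,akn}. Comparison with a ferromagnet is of no use in the range (\ref{range}), since $\sum_j|J_{ij}|$ diverges.

Our main result is that the paramagnetic phase exists in spite of these two obstacles. We also prove power-law bounds that are uniform in the field, and thus hold at the transition. Section \ref{sec_rg} states the results and constructs a controlled renormalization for large $h$. Section \ref{sec_crit} derives the uniform bounds and compares them with the exponents of \cite{monthus}. Section \ref{sec_concl} lists what remains open.

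\section{Real-space multiscale approach}
\label{sec_rg}

\subsection{Hierarchical model and observables}

The chain has $N=2^n\geq2$ spins. Two sites are at distance $r_{ij}=2^g$ if the smallest dyadic block containing both has $2^{g+1}$ sites. As in \cite{monthus}, the $J_{ij}$ are independent centered Gaussians with
\begin{equation}
\overline{J_{ij}^2}=2r_{ij}^{-2\sigma}.
\end{equation}
Their law is invariant under the automorphisms of the binary tree. All blocks of a given size are thus equivalent, and so are all pairs at a given distance.

In the basis where the $s_i=\sigma_i^x$ are diagonal, the ground state $\psi$ is unique and positive, and $\langle s_i\rangle=0$. We write $E_0$ for its energy and set
\begin{equation}
C_{ij}(\tau)=\langle s_ie^{-|\tau|(H-E_0)}s_j\rangle,\quad C_{ij}=C_{ij}(0),\quad
\chi_{ij}=\int d\tau\,C_{ij}(\tau),\quad G_N(\tau)=\overline{C_{ii}(\tau)} .
\end{equation}
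Let $\lambda_1\geq\lambda_2\geq\dots\geq0$ be the eigenvalues of the matrix $C$ restricted to a dyadic block of $L$ sites. Their sum is $L$. The Edwards-Anderson parameter on scale $L$ is
\begin{equation}
q_N(L)=\overline{\lambda_1}/L,\qquad q_N=q_N(N).
\end{equation}
The mean squared overlap of two replicas, $N^{-2}\overline{{\rm Tr}\,C^2}$, lies between $q_N^2$ and $q_N$. The two quantities therefore define the same notion of order.

Constants, including those implied by $\lesssim$ and $O(\cdot)$, depend only on $\sigma$. Matrices carry the operator norm, and $1_\Lambda$ is the projector on the sites of $\Lambda$.

\subsection{Statement of the results}

\noindent{\bf Theorem 1 (paramagnetic phase).} {\it For each $1/2<\sigma<1$ there are positive constants $h_+,c,A$ such that the following hold for all $h\geq h_+$ and all $N$.

(i) There are random variables $K_i$ with ${\rm Prob}(K_i>y)\leq(A/y)^{ch^2}$ such that}
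\begin{equation}
\Big[\sum_jC_{ij}(\tau)^2\Big]^{1/2}\leq\frac{2K_i}{(1+h|\tau|)^4}.
\label{t1row}
\end{equation}
{\it In particular $\sum_j\overline{\chi_{ij}^2}\lesssim h^{-2}$ and $q_N\lesssim N^{-1/2}$.

(ii) For $i\neq j$,}
\begin{equation}
h^{-2}r_{ij}^{-2\sigma}\lesssim\overline{C_{ij}^2}\lesssim h^{-2}r_{ij}^{-2\sigma}.
\label{t1corr}
\end{equation}

{\it (iii) With probability at least $1-1/N$, the gap of $H$ is $\gtrsim hN^{-1/(2ch^2)}(\ln N)^{-5/4}$.}

\medskip
\noindent{\bf Theorem 2 (all fields).} {\it Let $1/2<\sigma<1$ and $\zeta=(3-2\sigma)/4$. For all $h>0$, $2\leq L\leq N$ and $2\leq\tau\leq N$,}
\begin{eqnarray}
0\leq q_N(L)-q_N&\lesssim&(1+\sqrt h)\,L^{-\zeta}\sqrt{\ln L},\label{t2q}\\
-2h\tau/N\leq G_N(\tau)-q_N&\lesssim&(1+\sqrt h)\,\tau^{-\zeta}\ln\tau,\label{t2g}\\
\overline{C_{ij}^2}&\geq&\min\big(1/2,\ r_{ij}^{-2\sigma}/(32h^2)\big),\label{t2c}\\
1-q_N&\lesssim&h^{1/3}.\label{t2o}
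\end{eqnarray}

Together they show that the critical field $h_c=\sup\{h:\limsup_Nq_N>0\}$ satisfies $0<h_c\leq h_+$.

\subsection{Path measure in an arbitrary longitudinal field}
\label{sec_path}

From here to the end of subsection \ref{sec_iter}, $J$ stands for $J/h$ and all implied constants are absolute.

Fix integers $\beta$ and $1/\epsilon$. Time runs over $\epsilon\mathbb Z\cap[0,\beta)$, with $\int dt=\epsilon\sum_t$. The unit interval $[m,m+1)$ is called slab $m$. An isolated set of spins in an arbitrary field $f_i(t)$ has the Trotter weight
\begin{equation}
P_0(s)\exp\int dt\Big[\tfrac12s(t)\cdot Js(t)+f(t)\cdot s(t)\Big],\qquad
P_0(s)=\prod_{i,t}\langle s_i(t)|e^{\epsilon\sigma^z}|s_i(t+\epsilon)\rangle ,
\end{equation}
with free ends. Let $\Gamma^f(t,t')$ be the covariance matrix of $s(t)$ and $s(t')$. For $f=0$, it tends to $C((t-t')/h)$ when $\epsilon\to0$ and then both times are moved far from the ends. Set
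\begin{equation}
w(t)=(1+|t|)^{-4},\qquad\text{so that}\quad\int dt'\,w(t-t')w(t'-t'')\lesssim w(t-t'').
\end{equation}
We call the system {\it $K$-regular} if $\|\Gamma^f(t,t')\|\leq Kw(t-t')$ for all $f,t,t',\beta,\epsilon$.

We use two tools. The first is the projective diameter of a matrix with positive entries,
\begin{equation}
D(Z)=\max_{\eta,\eta',\omega,\omega'}\ln\frac{Z(\eta,\omega)Z(\eta',\omega')}{Z(\eta,\omega')Z(\eta',\omega)} .
\end{equation}
It is unchanged when rows or columns are rescaled, and it is additive under tensor products. It does not increase when part of an index is summed over. If $\ln Z$ changes entrywise by at most $e$, then $D$ changes by at most $4e$. The theorems of Birkhoff and Hopf \cite{birkhoff} state that $\tanh(D/4)$ is submultiplicative under matrix products and that, for a square matrix, it bounds $|\mu|/\mu_0$, where $\mu_0$ is the Perron eigenvalue and $\mu$ is any other eigenvalue.

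If $Z$ is the joint law of two Ising spins, their covariance is $4\det Z$. Its modulus is at most $\tanh(D/4)$, with equality when both spins have zero mean. For one spin in any field, each Trotter step has $\tanh(D/4)=e^{-2\epsilon}$. Across a time $t$ we thus have
\begin{equation}
\tanh(D/4)\leq e^{-2t},
\label{free}
\end{equation}
and a single spin is 3-regular.

The second tool combines the Hubbard-Stratonovich transformation, used as in \cite{bb,mw}, with the Helffer-Sj\"ostrand representation \cite{hs}.

\medskip
\noindent{\bf Lemma 1.} {\it Let $\Gamma_0^f$ be the covariance of a path measure. Let $\Gamma^f$ be the covariance after the weight is multiplied by $\exp\frac12\int dt\,s\cdot Qs$, where $Q$ is positive semidefinite. For every seminorm $\mathcal N$ on kernels,}
\begin{equation}
\mathcal N(\Gamma^f)\leq\sum_{p\geq0}\ \sup_{f_0,\dots,f_p}\mathcal N\big(\Gamma_0^{f_0}Q\Gamma_0^{f_1}\cdots Q\Gamma_0^{f_p}\big),
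\label{series}
\end{equation}
{\it where products include the integrations over time.}

{\it Proof.} Let $m_0(f)$ and $m(f)$ be the mean paths, whose derivatives are $\Gamma_0^f$ and $\Gamma^f$. Let $Z_0(f)$ be the first partition function. Then $m(f)=\mathbb E\,m_0(F)$, where $F=f+Q^{1/2}\varphi$ and $\varphi$ has density proportional to $e^{-\|\varphi\|^2/2}Z_0(F)$. This is the limiting law of the finite-dimensional diffusion
\begin{equation}
d\varphi=[-\varphi+Q^{1/2}m_0(F)]\,d\ell+\sqrt2\,dB_\ell,\qquad\varphi_0=0,
\end{equation}
which is ergodic because $m_0$ is smooth and bounded. The derivative $Y_\ell=\partial F_\ell/\partial f$ solves
\begin{equation}
Y_\ell=1+\int_0^\ell d\ell'\,e^{-(\ell-\ell')}\,Q\,\Gamma_0^{F_{\ell'}}Y_{\ell'} .
\end{equation}
The exponential has integral less than one. By iteration, the derivative $\mathbb E\,\Gamma_0^{F_\ell}Y_\ell$ of $\mathbb E\,m_0(F_\ell)$ obeys (\ref{series}) for all $f$ and $\ell$. The bound defines a closed convex set. It therefore passes to the derivative of the bounded pointwise limit $m(f)$, as one sees by mollifying in $f$. $\square$

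\subsection{Renormalization of the block weights}

The parameters are chosen in this order:
\begin{itemize}
\item an absolute constant $A\geq4$, fixed in subsection \ref{sec_iter}, and $\vartheta=1/(12A)$;
\item a power of two $M$ with $M^{1/2-\sigma}\leq\vartheta$;
\item a number $\delta>0$, small enough in terms of $M$.
\end{itemize}
A block of {\it stage} $k$ is a dyadic block of $M^k$ sites. Its {\it children} are its $M$ sub-blocks of stage $k-1$. For a block $v$ of stage $k\geq1$, let $J^v$ be the matrix of the couplings between different children. We call $v$ {\it normal} if $\|J^v\|\leq\delta\vartheta^k$, and {\it abnormal} otherwise.

Each block receives a weight $X$. Single sites have $X=0$, and
\begin{equation}
X(v)=\begin{cases}\displaystyle\sum_{v'\ {\rm child},\ X(v')>5}\big(X(v')-1\big)&v\text{ normal},\\[4mm]
3|v|+4\mathcal H(v)&v\text{ abnormal},\end{cases}
\qquad\mathcal H(v)=\max_s\Big|\sum_{i<j\in v}J_{ij}s_is_j\Big| .
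\label{weight}
\end{equation}
A block is {\it calm} if $X\leq5$ and {\it active} otherwise. Abnormal blocks are active.

The weight will bound the logarithm of the tunneling time of the slow spins, measured in a unit that triples at each stage. Weights add when slow clusters meet, and they lose one unit per stage. This is a recursion of the type studied in \cite{cegm,dr}. The next three subsections prove the following deterministic statement by induction on $k$.

\medskip
\noindent{\bf Proposition.} {\it A calm block of stage $k$ is $A^{k+1}$-regular.}

\subsection{Elimination of regular cells}
\label{sec_elim}

Consider a block partitioned into smaller blocks, the {\it cells}. Suppose that all its sub-blocks that strictly contain a cell, which we call {\it inner}, are normal. Let $J_j$ be the sum of the $J^v$ over the inner blocks of stage $j$, and let $U_j$ be the projector on their union. Then $J^*=\sum_jJ_j$ contains all the couplings between different cells.

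Let $\mathcal S$ be a union of cells, each of which is regular with the constant $A^{{\rm stage}+1}$. Let $\Gamma_{\mathcal S}$ be the covariance of the system $\mathcal S$ in any field, extended by zero outside $\mathcal S$. We omit the time arguments of kernels and of $w$.

\medskip
\noindent{\bf Lemma 2.} {\it (a) If the unit vector $u$ is supported on cells whose constants are at most $K$, then $|\Gamma_{\mathcal S}u|\leq2Kw$.

(b) $\|\Gamma_{\mathcal S}J^*\|+\|J^*\Gamma_{\mathcal S}J^*\|\lesssim\delta w$.

(c) If $v$ is a cell or an inner block of stage $j-1$, then $\|1_{v^c}J^*1_v\|\lesssim\delta12^{-j}$ and $\|1_{v^c}J^*\Gamma_{\mathcal S}J^*1_v\|\lesssim\delta12^{-j}w$.}

{\it Proof.} Apply Lemma 1 to the independent cells of $\mathcal S$, with
\begin{equation}
Q=\sum_jQ_j,\qquad Q_j=1_{\mathcal S}(J_j+\delta\vartheta^jU_j)1_{\mathcal S}\geq0 .
\end{equation}
The diagonal shift does not change the measure, since $s_i^2=1$. The kernel $\Gamma_0$ is block diagonal over the cells, and the cells inside $U_j$ have constants at most $A^j$. Hence
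\begin{equation}
\|\Gamma_0Q_j\|,\ \|Q_j\Gamma_0\|,\ \|\Gamma_0J_j\|\leq2\delta(A\vartheta)^jw=2\delta12^{-j}w .
\label{small}
\end{equation}
In (\ref{series}), each factor $\Gamma_0Q$ thus costs $O(\delta)$ after convolution in time. This gives (a) and (b).

For (c), note that $1_v$ commutes with $\Gamma_0$, and with $J_i$ and $Q_i$ for $i<j$. Each of the factors $J^*$, $\Gamma_0Q$ and $\Gamma_0J^*$ therefore has a block from $v$ to $v^c$ of size $O(\delta12^{-j})$. Decompose each product according to the first factor that leaves $v$, and sum the series. $\square$

\subsection{Renormalization rules for the slow spins}

The Proposition holds for $k=0$. Let $\Lambda$ be calm and of stage $k\geq1$, so that it is normal. Split it into its children, and keep splitting every block that is both normal and active. The resulting cells are of two kinds. The calm cells are regular by induction, and their union is $\mathcal S$. The abnormal cells have union $B$.

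If $B$ is empty, Lemma 2(a) shows that $\Lambda$ is $2A^k$-regular. Otherwise, call {\it nodes} the inner blocks and the abnormal cells, and put $b_v=|B\cap v|\geq1$ for each node $v$.

Summing over $\mathcal S$ leaves the weight $P_0(x)e^{W(x)}$ for the paths $x$ on $B$, where
\begin{equation}
W(x)=\ln Z_{\mathcal S}(f+J^*x)+\int dt\big[\tfrac12x\cdot Jx+f\cdot x\big].
\end{equation}
This function is defined for real $x$. Its Hessian is the instantaneous term $J$ plus the retarded kernel $J^*\Gamma_{\mathcal S}J^*$, so Lemma 2 controls the mixed differences
\begin{equation}
W(x+y+y')-W(x+y)-W(x+y')+W(x)=\int_0^1\!\!\int_0^1d\alpha\,d\alpha'\ y\cdot W''(x+\alpha y+\alpha'y')\,y' .
\label{mixed}
\end{equation}
No bound on the first derivative of $W$ is available, and none will be needed.

Take a node $v$ and a time interval $I=I_-\cup I_0\cup I_+$ made of consecutive slabs, with $T$ slabs in the middle part $I_0$. Keep in $P_0$ only the factors internal to $(B\cap v)\times I$, and set all other variables to zero in $W$. Summing over the paths in $I_0$ gives a matrix $Z(\eta,\omega)$ indexed by the paths in $I_-$ and $I_+$. Let $D_v(T)$ be the supremum of $D(Z)$ over such intervals. It does not increase with $T$.

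{\it Rule in time.} Divide a middle part of $3T$ slabs into thirds. Let $x$ be the path in the central third, and $y,y'$ the paths on its left and on its right. The mixed difference (\ref{mixed}) is $O(\delta b_vT^{-2})$. Up to this error in $W$, the matrix $Z$ is the product of two matrices with middle parts of length $T$, with a positive diagonal matrix between them. Birkhoff's inequality gives
\begin{equation}
D_v(3T)\leq\Phi(D_v(T))+O(\delta b_vT^{-2}),\qquad\Phi(D)=2\ln\cosh(D/2),
\label{ruletime}
\end{equation}
because $\tanh(\Phi/4)=\tanh^2(D/4)$.

{\it Rule in space.} Let $v$ be an inner block of stage $j$. We first shorten $I_-$ to its last $T$ slabs. By (\ref{mixed}), this changes $W$ by a function of $\eta$ alone, plus $O(\delta b_vT^{-2})$. We shorten $I_+$ in the same way. On the remaining slabs, of which there are at most $3T$, we separate the active children of $v$ one at a time. By Lemma 2(c), each separation costs $O(\delta12^{-j}b_vT)$. The matrix is then a tensor product, so
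\begin{equation}
D_v(T)\leq\sum_{v'\ {\rm active\ child}}D_{v'}(T)+O\big(\delta b_v[T^{-2}+M12^{-j}T]\big).
\label{rulespace}
\end{equation}

{\it Initial condition.} Let $v$ be an abnormal cell and take $T=1$. Separating the three parts of $I$ in $W$ costs $O(\delta b_v)$. So does replacing $\ln Z_{\mathcal S}$ by its linear approximation in the middle slab. The instantaneous interaction in that slab is at most $\mathcal H(v)$. What remains describes independent spins in fields, each with diameter less than one by (\ref{free}). Thus
\begin{equation}
D_v(1)\leq2b_v+4\mathcal H(v).
\label{leaf}
\end{equation}

\subsection{Iteration of the rules and return to regularity}
\label{sec_iter}

We claim that every node $v$ of stage $j$ satisfies
\begin{equation}
D_v(3^j)+2^{-j}b_v\leq X(v).
\label{invariant}
\end{equation}
For abnormal cells this follows from (\ref{leaf}). For an inner block, write $D'=D_{v'}(3^{j-1})$ and $y'=2^{-(j-1)}b_{v'}$ for each active child $v'$. The errors in (\ref{ruletime}) and (\ref{rulespace}) add up to $O(M\delta4^{-j}b_v)$. For small $\delta$, the left side of (\ref{invariant}) is therefore at most $\sum_{v'}[\Phi(D')+3y'/4]$.

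By induction, $D'+y'\leq X(v')$. Each bracket is then at most $X(v')-1$:
\begin{itemize}
\item if $D'\geq2$, then $\Phi(D')\leq D'-1$;
\item if $y'\geq4$, then $3y'/4\leq y'-1$ and $\Phi(D')\leq D'$;
\item otherwise the bracket is at most $4$, while $X(v')>5$.
\end{itemize}
This proves (\ref{invariant}).

For the calm block $\Lambda$ we obtain $b:=|B|\leq5\cdot2^k$ and $D_\Lambda(3^k)\leq5$. Since $\Phi(D)\leq3D/4$ on $[0,5]$, further iteration of (\ref{ruletime}) gives $D_\Lambda(3^{k+i})\leq5(4/5)^i$. We can thus choose $T$ and $R$ with
\begin{equation}
bD_\Lambda(T)\leq10^{-4},\qquad R=10^4bT,\qquad\ln R\lesssim k+1 .
\label{choice}
\end{equation}

It remains to convert this into a covariance bound, by a block comparison in the manner of \cite{ds}. Let $\nu\propto P_0e^W$ be the law of $x$. For unit vectors $u,u'$, set
\begin{equation}
F(x)=\mathbb E[u\cdot s(t)\,|\,x],\qquad F'(x)=\mathbb E[u'\cdot s(t')\,|\,x].
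\end{equation}
By Lemma 2(b), changing $x$ in slab $m$ changes $F$ by $O(\sqrt b\,w(m-t))$ and $F'$ by $O(\sqrt b\,w(m-t'))$.

Consider the heat-bath dynamics that updates a uniformly chosen nonempty window $[a,a+R)\cap[0,\beta)$, with $a\in\mathbb Z$. Each slab belongs to $R$ windows. Suppose that two boundary conditions for a window differ in a single slab $m'$, at distance $\ell\geq1$ from it.
\begin{itemize}
\item If $\ell\leq b$, we use the definition of $D_\Lambda$. The two conditional laws can be coupled to agree beyond the $T$ slabs nearest to $m'$, except with probability $D_\Lambda(T)$.
\item If $\ell>b$, we use (\ref{mixed}). Their total variation distance is $O(\delta b)\sum_{m\in{\rm window}}w(m-m')$.
\end{itemize}
Let $\mathcal I(m,m')$ be the resulting bound on the probability of disagreement in slab $m$, averaged over the $R$ windows containing $m$. Windows that contain $m'$ count as zero. Then
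\begin{equation}
\sum_{m'}\mathcal I(m,m')\leq2b\big[T/R+D_\Lambda(T)\big]+O(\delta),\qquad
\mathcal I(m,m')\lesssim\delta bR^{-3}w\Big(\frac{m-m'}R\Big)\ \text{ if }|m-m'|\geq2R .
\end{equation}
Put $\phi(m)=w((m-t')/R)$. For $|m-m'|<2R$ we have $\phi(m')\leq81\phi(m)$. Using the first bound for these $m'$ and the second for the others,
\begin{equation}
\mathcal I\phi\leq\big[81\cdot4\cdot10^{-4}+O(\delta)\big]\phi\leq\phi/2 .
\end{equation}

Now couple the dynamics of $\nu$ with that of $\nu'\propto e^{\alpha F'}\nu$. For each update, compose the couplings above, changing one boundary slab at a time. Then compose with an optimal coupling for the tilt by $\alpha F'$, which fails with probability $O(|\alpha|\sqrt b\,R\,\phi(m))$ in a window containing $m$.

The state space is finite, so the coupled chain has a stationary law, and this law couples $\nu$ and $\nu'$. Its disagreement probabilities satisfy $d\leq\mathcal Id+O(|\alpha|\sqrt b\,R)\phi$. Hence
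\begin{equation}
d(m)\lesssim|\alpha|\sqrt b\,R\,\phi(m)\leq|\alpha|\sqrt b\,R^5w(m-t').
\end{equation}
Summing against the variations of $F$ and letting $\alpha\to0$ gives $|{\rm Cov}_\nu(F,F')|\lesssim bR^5w(t-t')$.

The covariance conditional on $x$ is bounded by Lemma 2(a). By (\ref{choice}), $\Lambda$ is therefore regular with the constant $2A^k+A_0^{k+1}$, where $A_0$ is absolute and does not depend on $A$, $M$ or $\delta$. The choice $A=\max(4,2A_0)$ completes the proof of the Proposition.

\subsection{Flow of the weights at large field}

We restore the factors of $h$. We also complete the chain to an infinite hierarchy by adding uncoupled spins.

We use two standard Gaussian facts \cite{vershynin}. A symmetric $L\times L$ matrix whose independent centered Gaussian entries have variance at most $V$ has mean norm $O(\sqrt{VL})$. Its norm exceeds the mean by $y$ with probability at most $e^{-y^2/(4V)}$.

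For a block of stage $k$, the entries of $J^v$ have variance at most $2M^{-2\sigma(k-1)}$. The mean of $\|J^v\|$ is thus $O(\vartheta^k)$, and for large $h$
\begin{equation}
{\rm Prob}(v\text{ abnormal})\leq e^{-c_0h^2M^k},\qquad c_0>0 .
\end{equation}
Moreover, $\mathcal H(v)$ is the maximum of at most $2^{|v|+1}$ centered Gaussians of variance $O(|v|/h^2)$. Take $a=c_1h^2$ with $c_1$ small. The Cauchy-Schwarz inequality gives, for large $h$,
\begin{equation}
\overline{e^{aX(v)}1_{v\ {\rm abnormal}}}\leq\exp\Big[\Big(-\frac{c_0h^2}2+3a+1+O(a^2/h^2)\Big)M^k\Big]\leq e^{-aM^k}.
\end{equation}

Let $p_k$ be the supremum of $\overline{e^{aX}1_{X>5}}$ over the blocks of stage $k$. The children of a block are independent, so (\ref{weight}) gives
\begin{equation}
p_k\leq(1+e^{-a}p_{k-1})^M-1+e^{-aM^k},\qquad p_0=0 .
\end{equation}
For large $a$, induction yields $p_k\leq e^{-ak/2}$.

For a site $i$, let $k_i$ be the largest stage at which the block containing $i$ has an active child, and let $k_i=0$ if there is none. Blocks of stage one have no active child. A union bound gives, for large $a$,
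\begin{equation}
{\rm Prob}(k_i\geq k)\leq e^{-ak/5}.
\label{tail}
\end{equation}
Let $\Lambda_i$ be the block of stage $k_i$ containing $i$. This block and all its ancestors are calm. The $\Lambda_i$ thus partition any sufficiently large block into cells as in subsection \ref{sec_elim}. By the Proposition, $\Lambda_i$ is regular with the constant $K_i=A^{k_i+1}$.

\subsection{Correlations deep in the paramagnetic phase}

Apply Lemma 2(a) to this partition, with $\mathcal S$ the whole block and $u$ the coordinate vector $e_i$. This gives (\ref{t1row}). Eq.~(\ref{tail}) gives the tail of $K_i$, with $c=c_1/(5\ln A)$. We take $h_+$ large enough that $\overline{K_i^8}\lesssim1$. Integration over $\tau$ and the bound $q_N^2\leq N^{-2}\overline{{\rm Tr}\,C^2}$ complete the proof of Theorem 1(i).

The lower bound in (\ref{t1corr}) is Eq.~(\ref{t2c}), proved in Section \ref{sec_crit}. For the upper bound, let $\Lambda$ be the dyadic block of size $r=r_{ij}$ containing $i$. Set $\mathcal J=\|1_{\Lambda^c}J1_\Lambda\|/h$. Summing the Gaussian norm bounds over the distances $r,2r,\dots$ gives $(\overline{\mathcal J^4})^{1/2}\lesssim h^{-2}r^{1-2\sigma}$. Let $\mathsf K$ be the diagonal matrix of the $K_l$.

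Suppose first that $\Lambda_i\subset\Lambda$. Then $\Lambda$ is a union of cells. Decompose each term of (\ref{series}) at the first factor $Q$ that leaves $\Lambda$, which has norm $\mathcal J$. Use $|\Gamma_0e_i|\leq K_iw$ at one end, $\|\mathsf K^{-1}\Gamma_0\|\leq w$ at the other, and (\ref{small}) for the remaining factors. The result is
\begin{equation}
\sum_{l\notin\Lambda}K_l^{-2}C_{il}^2\lesssim\mathcal J^2K_i^2 .
\end{equation}

If $\Lambda_i\not\subset\Lambda$, then $M^{k_i}>r$. By (\ref{t1row}) and (\ref{tail}), this event contributes $O(h^{-2}r^{-1})$ to $\sum_l\overline{C_{il}^2}$.

There are $r$ equivalent sites at distance $r$ from $i$, and a tree automorphism exchanges $i$ and $j$. Therefore
\begin{equation}
r\,\overline{C_{ij}^2}\leq2\sum_{l\notin\Lambda}\overline{C_{il}^2\,1_{K_l\leq K_i}}
\lesssim\overline{\mathcal J^2K_i^4}+h^{-2}r^{-1}\lesssim h^{-2}r^{1-2\sigma}.
\end{equation}
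This proves Theorem 1(ii).

\subsection{Gap deep in the paramagnetic phase}

By Lemma 2(a), the chain is $K$-regular with $K=2\max_iK_i$. With probability at least $1-1/N$, we have $K\leq2AN^{2/(ch^2)}$. For integer $T$, let $e(T)$ be the supremum of $\|\Gamma^f(t,t+T)\|$ over $f,t,\beta,\epsilon$.

We first show that $e$ is nearly squared when $T$ doubles. For a unit vector $u$, let $g=\mathbb E[u\cdot s(t)\,|\,s(t+T)]$. Following the stochastic localization of \cite{eldan}, observe the process $Y_\ell=\ell\,s(t+T)+B_\ell$, where $B$ is a Brownian motion in $\mathbb R^N$.

Conditioning on $Y$ only adds a field at time $t+T$. The martingale $g_\ell=\mathbb E[g\,|\,Y_\ell]$ has as diffusion coefficient the conditional covariance of $u\cdot s(t)$ with $s(t+T)$. Hence ${\rm Var}\,g_\ell\leq\ell\,e(T)^2$. The signs of $Y_\ell$ equal $s(t+T)$ except with probability $Ne^{-\ell/2}$, and $|g|\leq\sqrt N$. Hence $\mathbb E(g-g_\ell)^2\leq4N^2e^{-\ell/2}$.

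The same bounds hold with $s(t+2T)$ in place of $s(t)$. With $\ell=20\ln N$, the Markov property in time and the Cauchy-Schwarz inequality give
\begin{equation}
e(2T)\leq\ell\,e(T)^2+N^{-6}.
\end{equation}
Regularity provides $T_0\lesssim(K\ln N)^{1/4}$ with $4\ell\,e(T_0)\leq1$. As long as $e\geq N^{-3}$, each doubling replaces $2\ell e$ by at most its square. We thus reach $e(T)\leq N^{-3}$ at some $T\lesssim T_0\ln N$.

Now apply fields at the times $0$ and $T$ only. Pin all spins at these times except $s_i(0)$ and $s_j(T)$, and give these two zero mean. The corresponding $2\times2$ submatrix of the transfer matrix then has diameter at most $4\,{\rm artanh}\,N^{-3}\leq5N^{-3}$. Any cross-ratio of the full matrix is a product of at most $N^2$ such elementary ones.

Letting $\epsilon\to0$, we find $D(e^{-TH/h})\leq5/N$. Hopf's bound gives $e^{-T\,{\rm gap}/h}\leq\tanh(5/8)$. The gap is therefore $\gtrsim hK^{-1/4}(\ln N)^{-5/4}$, which is Theorem 1(iii).

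\section{Exact bounds on the critical properties}
\label{sec_crit}

This section holds for every $h>0$ and does not use the multiscale analysis.

\subsection{Sum rule and correlation of one pair}

For a real function $O$ of the spins, define from the excited states $|\alpha\rangle$
\begin{equation}
\chi(O)=2\sum_\alpha\frac{|\langle\alpha|O|\psi\rangle|^2}{E_\alpha-E_0},\qquad
\mathcal E(O)=\sum_\alpha(E_\alpha-E_0)|\langle\alpha|O|\psi\rangle|^2 .
\end{equation}
The first quantity is the response of $\langle O\rangle$ to a field conjugate to $O$. The second equals $\frac h2\sum_{i,s}\psi(s)\psi(s^i)[O(s)-O(s^i)]^2$, where $s^i$ is $s$ with spin $i$ reversed. The Cauchy-Schwarz inequality gives
\begin{equation}
\mathcal E(O)\leq\frac h2\sum_i\big\langle[O(s)-O(s^i)]^2\big\rangle,\qquad
\chi(O)\,\mathcal E(O)\geq2({\rm Var}\,O)^2 .
\label{fb}
\end{equation}
The second bound is the zero-temperature Falk-Bruch inequality \cite{falk}. Its combination with Gaussian integration by parts is the idea of \cite{lmrw}.

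For $O=s_is_j$ we have $\mathcal E\leq4h$. With $V=2r_{ij}^{-2\sigma}$,
\begin{equation}
\overline{(1-C_{ij}^2)^2}\leq2h\,\overline{\chi(s_is_j)}=\frac{2h}V\,\overline{J_{ij}C_{ij}}\leq2h\Big(\overline{C_{ij}^2}/V\Big)^{1/2}.
\label{pair}
\end{equation}
If $\overline{C_{ij}^2}\leq1/2$, the left side is at least $1/4$. This proves (\ref{t2c}).

\subsection{Subleading eigenvalues of the correlation matrix}

Let $C$ now be restricted to a block of size $L\geq2$. All couplings in this block have variance at least $L^{-2\sigma}$. We may thus write them as $J'+L^{-\sigma}\mathsf G$, where $\mathsf G$ is independent of $J'$ and of the other couplings. The matrix $\mathsf G$ is symmetric, with zero diagonal and standard Gaussian entries.

Let $u_k$ be the eigenvectors of $C$ and put $x_k=u_k\cdot s$, so that $\langle x_kx_l\rangle=\lambda_k\delta_{kl}$. Let $\phi$ be a smooth function. The differential of $\phi(C)$ multiplies the $(k,l)$ entry in this basis by the divided difference of $\phi$ \cite{bhatia}. Integration by parts in $\mathsf G$ then gives
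\begin{equation}
\overline{\sum_{k,l}\frac{\phi(\lambda_k)-\phi(\lambda_l)}{\lambda_k-\lambda_l}\,\chi(x_kx_l)}=L^\sigma\,\overline{{\rm Tr}\,\mathsf G\,\phi(C)},
\label{ibp}
\end{equation}
where the quotient means $\phi'$ at equal arguments. All terms are integrable, since $\sum_{k,l}\chi(x_kx_l)=\sum_{i,j}\chi(s_is_j)$ has finite mean by (\ref{pair}). The choice $\phi(\lambda)=\lambda$ gives
\begin{equation}
\sum_{i,j}\overline{\chi(s_is_j)}\lesssim L^{\sigma+3/2}.
\label{trchi}
\end{equation}

Next fix $1\leq y\leq L$, and let $n_y$ be the number of eigenvalues above $y$. Take $\phi(\lambda)=\max(0,\ln(\lambda/y))$. To justify this choice, approximate $\phi$ from below by smooth nonnegative nondecreasing functions with derivative $1/\lambda$ on $[y+\epsilon,\infty)$, and use Fatou's lemma. All the divided differences are nonnegative. For $k,l\leq n_y$ they are at least $1/\max(\lambda_k,\lambda_l)$.

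We now bound $\chi(x_kx_l)$ from below for these indices. Put $x_k^{(i)}=x_k-u_k(i)s_i$. Since $\lambda_k\geq1$,
\begin{equation}
\langle(x_k^{(i)})^2\rangle=\lambda_k-(2\lambda_k-1)u_k(i)^2\leq\lambda_k .
\end{equation}
Reversing spin $i$ changes $x_kx_l$ by $\pm2[u_k(i)x_l^{(i)}+u_l(i)x_k^{(i)}]$. Hence $\mathcal E(x_kx_l)\leq4h(\lambda_k+\lambda_l)$. With $V_{kl}={\rm Var}(x_kx_l)/(\lambda_k\lambda_l)$, Eq.~(\ref{fb}) yields
\begin{equation}
\frac{\chi(x_kx_l)}{\max(\lambda_k,\lambda_l)}\geq\frac{y^2V_{kl}^2}{4h}.
\end{equation}
These variances cannot all be small when $n_y\geq2$, because
\begin{equation}
\sum_{k,l\leq n_y}V_{kl}=\Big\langle\Big(\sum_{k\leq n_y}x_k^2/\lambda_k\Big)^2\Big\rangle-n_y\geq n_y(n_y-1).
\end{equation}
It follows that $\sum_{k,l\leq n_y}V_{kl}^2\geq(n_y-1)_+^2$.

On the right side of (\ref{ibp}), we have ${\rm Tr}\,\mathsf G\phi(C)\leq\|\mathsf G\|\,n_y\ln L$. The Gaussian tail of $\|\mathsf G\|$ and the bound $n_y\leq L$ give $\overline{\|\mathsf G\|n_y}\lesssim\sqrt L\,(\overline{n_y}+1)$. Altogether,
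\begin{equation}
y^2\,\overline{(n_y-1)_+^2}\lesssim hL^{\sigma+1/2}\ln L\ \big[\overline{(n_y-1)_+}+2\big].
\end{equation}
The average on the left dominates both $\overline{(n_y-1)_+}$ and its square. Therefore
\begin{equation}
\overline{(n_y-1)_+}\lesssim\kappa^2/y^2,\qquad\kappa=\sqrt{h\ln L}\ L^{1-\zeta}.
\end{equation}
We integrate over $y$, using $\sum_l\lambda_l=L$ for the eigenvalues below one:
\begin{equation}
\overline{\lambda_2}\lesssim1+\kappa,\qquad\overline{\sum_{l\geq2}\lambda_l^2}\lesssim L+\kappa^2\ln L .
\label{sub}
\end{equation}

\subsection{Finite-size behavior of the order parameter}

As in Dyson's argument \cite{dyson} and its classical spin-glass counterpart \cite{franz}, we sum the loss of order over successive doublings. Let $\lambda_1'$ and $\lambda_1''$ be the top eigenvalues in the two halves of the block. Positivity of $C$ and Ky Fan's maximum principle \cite{bhatia} give
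\begin{equation}
\lambda_1\leq\lambda_1'+\lambda_1''\leq\lambda_1+\lambda_2 .
\end{equation}
Thus $0\leq q_N(L/2)-q_N(L)\leq\overline{\lambda_2}/L$. Summing (\ref{sub}) over the sizes $2L,4L,\dots,N$, we obtain
\begin{equation}
0\leq q_N(L)-q_N\lesssim L^{-1}+\sqrt{h\ln L}\ L^{-\zeta}.
\label{qfine}
\end{equation}
This proves (\ref{t2q}).

Eq.~(\ref{pair}) also gives $q_N(L)\geq L^{-2}\overline{{\rm Tr}\,C^2}\geq1-\sqrt{2hL^\sigma}$. For small $h$, take $L$ of order $\min(N,h^{-1/3})$ and use (\ref{qfine}) if $L<N$. This proves (\ref{t2o}).

\subsection{Decay of the autocorrelation}

For the whole chain, ${\rm Tr}\,C(\tau)\geq\lambda_1-\tau\mathcal E(x_1)\geq\lambda_1-2h\tau$. This is the lower bound in (\ref{t2g}).

For the upper bound, consider a block of size $L$. The ground state defines a stationary Markov process $s(\tau)$, and ${\rm Tr}\,C(\tau)$ is the mean of $s(0)\cdot s(\tau)$. Jensen's inequality and $e^{-\tau E}\leq1/(\tau E)$ give
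\begin{equation}
[{\rm Tr}\,C(\tau)]^2\leq\sum_{i,j}\langle s_is_j\,e^{-\tau(H-E_0)}s_is_j\rangle\leq{\rm Tr}\,C^2+\frac1{2\tau}\sum_{i,j}\chi(s_is_j).
\end{equation}
Take the square root and average. By (\ref{trchi}) and (\ref{sub}),
\begin{equation}
G_N(\tau)-q_N(L)\lesssim L^{-1/2}+\sqrt h\,L^{-\zeta}\ln L+\big(L^{\sigma-1/2}/\tau\big)^{1/2}.
\end{equation}
Choose $\tau/2<L\leq\tau$ and use (\ref{t2q}). Since $\zeta<1/2$, this gives (\ref{t2g}) and completes the proof of Theorem 2.

\subsection{Comparison with the renormalization exponents}

Take any sequence with $N\to\infty$ and $h\to h_c$ along which $q_N$, $q_N(L)$ and $G_N(\tau)$ converge. Call the limits $q$, $q(L)$ and $G(\tau)$. Theorem 2 gives
\begin{equation}
0\leq q(L)-q\lesssim L^{-\zeta}\sqrt{\ln L},\qquad0\leq G(\tau)-q\lesssim\tau^{-\zeta}\ln\tau .
\end{equation}
One has $q=0$ if the thermodynamic limit is taken first and $h_c$ is approached from above. No scaling hypothesis enters these bounds. They exclude the inverse power of $\ln\tau$ that governs the autocorrelation at an infinite disorder fixed point \cite{ri}.

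Suppose now, as in \cite{monthus}, that critical exponents are defined by $q(L)\propto L^{-\beta/\nu}$, $G(\tau)\propto\tau^{-\rho}$ and $\overline{C_{ij}^2}\propto r_{ij}^{-(z-1+\eta)}$. Then Theorem 2 and the trivial bound $q(L)\geq1/L$ give
\begin{equation}
\frac{3-2\sigma}4\leq\frac\beta\nu\leq1,\qquad\rho\geq\frac{3-2\sigma}4,\qquad z-1+\eta\leq2\sigma .
\label{exps}
\end{equation}
If the scaling relation $\rho=\beta/(\nu z)$ also holds, the dynamical exponent is finite, with $z\leq4/(3-2\sigma)$.

\begin{table}[htbp]
\begin{tabular}{|l|l|l|l|l|l|}\hline
$\sigma$&$\beta/\nu$ in \cite{monthus}&$\rho$ in \cite{monthus}&Lower bound $\zeta$&$z-1+\eta$ in \cite{monthus}&Upper bound $2\sigma$\\\hline
0.55&0.76&2.45&0.475&{\bf1.52}&1.10\\\hline
0.625&0.735&2.04&0.4375&{\bf1.47}&1.25\\\hline
0.75&0.71&1.54&0.375&1.42&1.50\\\hline
0.9&0.68&1.17&0.30&1.36&1.80\\\hline
\end{tabular}
\caption{Exponents deduced from the tables of \cite{monthus}, compared with Eq.~(\ref{exps}). The bold entries violate the bound.}
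\label{table}
\end{table}

Table \ref{table} shows that the estimates of $\beta/\nu$ and $\rho$ satisfy (\ref{exps}). The estimates of $z-1+\eta$ for $\sigma=0.55$ and $\sigma=0.625$ do not. They would make the critical correlations decay faster than those deep in the paramagnet, Eq.~(\ref{t1corr}). They could at most describe a subleading term.

\section{Conclusion}
\label{sec_concl}

For every $1/2<\sigma<1$, the Dyson hierarchical quantum spin-glass has a zero-temperature transition at a positive and finite field. At large field, rare regions do not destroy the paramagnet, although the couplings are not summable. The spin-glass susceptibility is finite there, the mean squared correlation follows the variance of the couplings, and the exponent of the gap is $O(1/h^2)$. At every field, the order parameter and the autocorrelation converge at least as fast as an explicit power law. The absence of activated relaxation suggested by \cite{monthus} thus holds for the Hamiltonian itself, while two of the proposed values of $\eta$ do not.

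We have obtained bounds on the critical exponents, not their exact values. We have not shown that $q$ is continuous at $h_c$, that it is positive for all $h<h_c$, or that Theorem 1 extends down to $h_c$. It would be interesting to settle these points and to carry the multiscale construction over to the translation-invariant chain.

\end{document}
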